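# Quantization of the flow of unitary matrices: A finite-size bound and the sharp decay threshold in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow of a unitary matrix expresses the winding number of a chiral insulator in real space. For every unitary matrix in every odd dimension $d\ge3$, we bound the distance of the truncated flow from an integer by the total weight of the long hops. The constant depends only on $d$, and the integer is the winding number of an explicit finite matrix. It follows that the flow is quantized, and equals a Fredholm index, whenever the matrix elements decay as $o(r^{-d})$. The same holds for almost every sample in a mobility gap. Neither translational invariance nor ergodicity is needed. The threshold is sharp: we construct a matrix with decay $O(r^{-d})$ whose truncated flows are dense in the real line.

## I. Introduction

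Insulators with chiral symmetry in odd dimensions are classified by the winding number of a unitary matrix $U$ [1]. Disordered and amorphous samples have no Brillouin zone, so this number has to be computed in real space, usually from a finite box. One then needs to know when the outcome is quantized and how large its error is.

There are several rigorous approaches. For ergodic ensembles, the disorder-averaged formula with position operators equals a Fredholm index, even in a mobility gap [2,3]. The index can be defined for a single sample under a weak condition called spherical locality [4]. For gapped systems it can be computed from the signature of a finite matrix, the spectral localizer [5].

Kitaev's flow [6] is a more direct expression, since it is a polynomial in the matrix elements of $U$. Hamano and Fukui [7] extended it from one to three dimensions. They showed that it is unchanged when a site is moved between regions, identified it with the winding number of clean systems, and tested a truncated version numerically. Ludewig and Thiang [8] proved integrality in all dimensions for operators of strictly finite range, using coarse cohomology and $K$-theory, and announced a sequel on approximately finite range. They remarked that a purely analytic proof in general dimension seemed hard to conceive. Related half-space formulas have since been studied for rapidly decaying operators and curved boundaries [9,10].

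This paper has two purposes. The first is to prove an error bound for the truncated flow that holds for every unitary matrix, with no assumption on its decay. The proof is elementary, and it includes an analytic proof of integrality. The second is to determine exactly which power-law decay ensures quantization. The critical exponent is $d$, which also appears in the classification of clean long-range systems [11]. To our knowledge, neither the bound nor the threshold was known for the flow in $d\ge3$.

## II. Flow in one dimension

We first fix the notation. The indices $j,k$ label orbitals with positions $r_j\in\mathbb R^d$. Several orbitals may share a position. We assume only that a bounded region contains finitely many of them, so the sample may be finite or infinite, crystalline or amorphous. We write $|r|=\max_\mu|r^\mu|$. The projector onto $r^\mu\ge0$ is $\Lambda_\mu$, the projector onto the box $B_L=[-L,L)^d$ is $\chi_L$, and
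$$\mathrm{Tr}_L\,a\equiv\mathrm{Tr}\,\chi_La .$$
The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

The idea of the proof is easiest to see for $d=1$, where the flow is $\mathcal F_1=\mathrm{Tr}\,U^\dagger[\Lambda_1,U]$. Let $U$ have finite range, and set
$$G(\theta)=e^{-i\theta\Lambda_1}Ue^{i\theta\Lambda_1}U^\dagger . \tag{1}$$
Far from the origin the twist acts trivially, so $G-1$ is a finite matrix. Differentiation gives $\mathrm{Tr}\,G^\dagger\partial_\theta G=-i\mathcal F_1$. Hence
$$\mathcal F_1=\frac{i}{2\pi}\int_0^{2\pi}\mathrm d\theta\,\mathrm{Tr}\,G^\dagger\partial_\theta G\in\mathbb Z .$$
For example, in the fully dimerized topological Su-Schrieffer-Heeger chain $U$ is the shift, $G=\mathrm{diag}(\dots,1,e^{-i\theta},1,\dots)$, and $\mathcal F_1=1$.

Lowering the dimension by a commutator with a half-space twist goes back to Pedersen's work on negative algebraic $K$-theory [12]. We apply it once in each direction and control what it does to the truncated trace.

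## III. Flow in odd dimensions

From now on $d=2m+1\ge3$. In this section and in Appendices A and B, the constants in $O(\cdot)$ depend only on $d$.

### A. Winding number

For a smooth family $g$ of invertible finite matrices on the torus $T^d$, the winding number is
$$\mathcal W_d(g)=c_d\int_{T^d}\mathrm{Tr}\,(g^{-1}\mathrm dg)^d,\qquad c_d=-\frac{m!}{d!\,(2\pi i)^{m+1}} . \tag{2}$$
It is an integer and a homotopy invariant [2,13]. In particular, $c_3=1/(24\pi^2)$. For a unitary family of arbitrary size, $\mathcal W_d^{(L)}(g)$ denotes Eq. (2) with Tr replaced by $\mathrm{Tr}_L$. This quantity need not be an integer.

### B. Flow

Divide space into $d+1$ regions with projectors
$$\Pi_A=\Lambda_1\cdots\Lambda_A(1-\Lambda_{A+1}),\qquad A=0,\dots,d, \tag{3}$$
where $\Lambda_{d+1}\equiv0$. The truncated flow is
$$\mathcal F_d^{(L)}=m!\,(-2\pi i)^m\,\epsilon^{A_0\cdots A_d}\,\mathrm{Tr}_L\big(\Pi_{A_0}U^\dagger\Pi_{A_1}U\cdots\Pi_{A_{d-1}}U^\dagger\Pi_{A_d}U\big). \tag{4}$$
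It is real, because complex conjugation of the trace reverses $A_1,\dots,A_d$, a permutation of sign $(-1)^m$. For $d=3$, eliminating one region by $\sum_A\Pi_A=1$ gives the truncated flow of Ref. [7], up to a rotation of the axes and a relabeling of the regions. Without truncation, Eq. (4) is the pairing of Ref. [8] up to normalization.

We iterate Eq. (1):
$$G_0=U,\qquad G_\mu=e^{-i\theta_\mu\Lambda_\mu}G_{\mu-1}e^{i\theta_\mu\Lambda_\mu}G_{\mu-1}^\dagger,\qquad G\equiv G_d . \tag{5}$$
Let $G^{(L)}=\chi_LG\chi_L$, regarded as a finite matrix on the box. When it is invertible for all $\theta\in T^d$, it defines the integer
$$\nu_L=\mathcal W_d(G^{(L)}).$$

Finally, set $n_d=2^{d+1}d$. Call a pair $(j,k)$ a *long hop* if $|r_j-r_k|\ge L/n_d$ and at least one of $r_j,r_k$ lies in $B_{2L}$. The weight of the long hops is
$$\eta_L^2=\sum_{(j,k)\ \mathrm{long}}|U_{jk}|^2 . \tag{6}$$

**Theorem 1.** *There are positive constants $C_d$ and $\eta_*$, depending only on $d$, such that for every unitary $U$ and every $L>0$,*
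$$\mathrm{dist}\big(\mathcal F_d^{(L)},\mathbb Z\big)\le C_d\,\eta_L^2 . \tag{7}$$
*If $\eta_L\le\eta_*$, then $\nu_L$ is defined and $|\mathcal F_d^{(L)}-\nu_L|\le C_d\,\eta_L^2$.*

The constants are independent of the size of the box and of the number of orbitals in it. The theorem applies directly to the finite periodic samples used in Ref. [7].

### C. Derivation of the finite-size bound

#### 1. Words

Let $P_s$, $s\in\{0,1\}^d$, be the projector onto the orthant in which $\Lambda_\mu=s^\mu$ for all $\mu$. A *word* of length $n$ is a product
$$a=P_{s_0}U^{\pm1}P_{s_1}\cdots U^{\pm1}P_{s_n}.$$
It *crosses* the direction $\mu$ if $s_0^\mu,\dots,s_n^\mu$ are not all equal. It is *complete* if it crosses every direction, and *closed* if $s_0=s_n$. Since $\chi_L$ commutes with every $P_s$, only closed words contribute to $\mathrm{Tr}_L$.

Let $\varepsilon=\varepsilon_L$ be the smallest nonnegative number such that
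$$\|[\chi_L,a]\|_2\le\varepsilon \tag{8}$$
for every complete word $a$ of length at most $n_d$, and
$$|\mathrm{Tr}_L\,ab-\mathrm{Tr}_L\,ba|\le\varepsilon^2 \tag{9}$$
whenever two words $a,b$ join into a closed complete word of length at most $n_d$.

A complete path made of short hops stays near the origin. To reach the outside of the box, an open path needs one long hop and a closed path needs two. Appendix B uses this to prove
$$\varepsilon_L=O(\eta_L)\qquad(\eta_L\le1). \tag{10}$$
It therefore suffices to show that $\mathcal F_d^{(L)}=\nu_L+O(\varepsilon^2)$ for small $\varepsilon$. In every expansion into words below, the number of terms and their coefficients are bounded in terms of $d$ alone.

#### 2. The flow as a winding integral

For $S\subset\{1,\dots,d\}$, define the twisted matrix
$$U_S(\theta)=e^{-i\sum_{\mu\in S}\theta_\mu\Lambda_\mu}\,U\,e^{i\sum_{\mu\in S}\theta_\mu\Lambda_\mu},$$
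and write $U_{\rm all}$ when $S$ contains all directions. Introduce the one-forms $\Lambda=\sum_\mu\Lambda_\mu\mathrm d\theta_\mu$ and $Q=U^\dagger\Lambda U$. Then $U_{\rm all}^\dagger\mathrm dU_{\rm all}$ equals $-i(Q-\Lambda)$ conjugated by the twist, and the conjugation drops out of $\mathrm{Tr}_L$.

Because $\Lambda^2=Q^2=0$, only the two alternating products survive in $(Q-\Lambda)^d$. The one that begins and ends with $\Lambda$ has zero truncated trace, since $\Lambda$ commutes with $\chi_L$. Hence
$$\mathcal W_d^{(L)}(U_{\rm all})=\frac{m!}{d!}(-2\pi i)^m\,\epsilon^{\mu_1\cdots\mu_d}\,\mathrm{Tr}_L\big(U^\dagger\Lambda_{\mu_1}U\Lambda_{\mu_2}\cdots U^\dagger\Lambda_{\mu_d}U\big). \tag{11}$$
Appendix A converts the half spaces in Eq. (11) into the regions of Eq. (3), with the result
$$\mathcal F_d^{(L)}=\mathcal W_d^{(L)}(U_{\rm all})+O(\varepsilon^2). \tag{12}$$

#### 3. Additivity

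By Eq. (5), $G$ is a product of $2^d$ factors $U_S^{\pm1}$, one for each $S$, and $U_{\rm all}$ occurs with exponent $+1$. For $d=3$,
$$G=U_{123}\,U_{23}^\dagger\,U_3\,U_{13}^\dagger\,U_1\,U^\dagger\,U_2\,U_{12}^\dagger .$$
Let $h$ be any one of the matrices $U_S^{\pm1}$, and let $g$ be a product of fewer than $2^d$ of them. We claim that
$$\mathcal W_d^{(L)}(gh^\dagger)=\mathcal W_d^{(L)}(g)-\mathcal W_d^{(L)}(h)+O(\varepsilon^2). \tag{13}$$
For an exact trace this is the Polyakov–Wiegmann identity [14]. We follow the standard Chern–Simons argument and keep the commutators.

Set $x=g^\dagger\mathrm dg$ and $y=h^\dagger\mathrm dh$, so that $\mathrm dx=-x^2$ and $\mathrm dy=-y^2$. The derivative $\partial_\mu U_S$ is either zero or $-i[\Lambda_\mu,U_S]$. Thus the components $x_\mu$ and $y_\mu$ are combinations of words that cross $\mu$ and have length at most $2^{d+1}-2$.

Let $\Delta$ be the triangle $u,v\ge0$, $u+v\le1$. On $\Delta\times T^d$, consider the connection $\mathcal A=ux+vy$, whose curvature is
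$$\mathcal R=\mathrm du\,x+\mathrm dv\,y-ux^2-vy^2+\mathcal A^2 .$$
The Bianchi identity gives $\mathrm d\mathcal R^{m+1}=[\mathcal R^{m+1},\mathcal A]$. This form has top degree, so each of its terms contains one factor $x_\mu$ or $y_\mu$ for every $\mu$. Its coefficient is therefore a combination of commutators to which Eq. (9) applies. By Stokes' theorem,
$$\int_{\partial\Delta\times T^d}\mathrm{Tr}_L\,\mathcal R^{m+1}=O(\varepsilon^2).$$

Along each edge of $\Delta$, parametrized by $t\in[0,1]$, $\mathcal A$ interpolates linearly between two flat connections. Their difference $z$ is $x$, $y-x$ and $-y$ on the three edges. On an edge,
$$\mathcal R=\mathrm dt\,z-t(1-t)z^2,\qquad\mathcal R^{m+1}=(m+1)[-t(1-t)]^m\,\mathrm dt\,z^d .$$
The $t$ integral gives the same nonzero constant on each edge, so
$$\int_{T^d}\mathrm{Tr}_L\big[x^d-y^d-(x-y)^d\big]=O(\varepsilon^2).$$
Now $(gh^\dagger)^\dagger\mathrm d(gh^\dagger)=h(x-y)h^\dagger$. By Eq. (9), removing the conjugation by $h$ from the $d$th power costs $O(\varepsilon^2)$. All words involved have length at most $d(2^{d+1}-2)+2\le n_d$. This proves Eq. (13).

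Apply Eq. (13) successively to the factors of $G$, using the case $g=1$ to handle inverses. Every factor except $U_{\rm all}$ is independent of some angle, so its $d$-form vanishes. We obtain
$$\mathcal W_d^{(L)}(G)=\mathcal W_d^{(L)}(U_{\rm all})+O(\varepsilon^2). \tag{14}$$

#### 4. Reduction to a finite matrix

Equation (5) can be written as
$$G_\mu-1=\big[e^{-i\theta_\mu\Lambda_\mu}(G_{\mu-1}-1)e^{i\theta_\mu\Lambda_\mu}-(G_{\mu-1}-1)\big]G_{\mu-1}^\dagger .$$
The twist multiplies a word by $e^{i\theta_\mu(s_n^\mu-s_0^\mu)}$, so only words that cross $\mu$ survive in the bracket. By induction, *$G-1$ is a combination of complete words of length at most $2^d$*, with trigonometric polynomials as coefficients.

Split $G$ and $\partial_\mu G$ into blocks with respect to $\chi_L$ and $1-\chi_L$. All blocks have operator norm $O(1)$. By Eq. (8), the off-diagonal blocks have Hilbert–Schmidt norm $O(\varepsilon)$. Every term of $\chi_L(G^\dagger\mathrm dG)^d\chi_L$ other than $(G^{(L)\dagger}\mathrm dG^{(L)})^d$ contains at least two off-diagonal blocks, and so has trace norm $O(\varepsilon^2)$.

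Unitarity of $G$ also gives
$$\|\chi_L-G^{(L)\dagger}G^{(L)}\|_1=\|(1-\chi_L)G\chi_L\|_2^2=O(\varepsilon^2). \tag{15}$$
For small $\varepsilon$, $G^{(L)}$ is therefore invertible, and its inverse differs from its adjoint by $O(\varepsilon^2)$ in trace norm. Hence $\mathcal W_d^{(L)}(G)=\nu_L+O(\varepsilon^2)$. Combining this with Eqs. (12) and (14), we reach
$$\mathcal F_d^{(L)}=\nu_L+O(\varepsilon_L^2). \tag{16}$$

Together with Eq. (10), this proves Theorem 1 for $\eta_L\le\eta_*$ with a suitable $\eta_*$. For $\eta_L>\eta_*$, Eq. (7) holds once $C_d\ge1/(2\eta_*^2)$, since the flow is real. ∎

### D. Infinite systems

Let $\hat r_j$ be the unit vector along $r_j$, chosen arbitrarily if $r_j=0$. For a set $K$ of directions, let $\Pi_K$ project onto the cone $\hat r_j\in K$. Following Ref. [4], we call $U$ *spherically local* if $\Pi_KU\Pi_{K'}$ is compact for all disjoint closed $K,K'$.

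**Theorem 2.** *The limit $\mathcal F_d=\lim_{L\to\infty}\mathcal F_d^{(L)}$ exists, and equals the integer $\nu_L$ for all large $L$, under any one of the following conditions.*

*(a) $\eta_L\to0$.*

*(b) Every closed complete word of length at most $2n_d$ is trace class.*

*(c) $\|\Pi_KU\Pi_{K'}\|_2<\infty$ for all disjoint closed $K,K'$.*

*If in addition $U$ is spherically local, which is automatic in case (c), then*
$$\mathcal F_d=\kappa_d\,\mathrm{Ind}(P_DUP_D),\qquad P_D=\tfrac12(1+\gamma\cdot\hat r). \tag{17}$$
*Here $\gamma^1,\dots,\gamma^d$ are irreducible Hermitian Dirac matrices, the index is taken on the range of $P_D$, and the sign $\kappa_d=\pm1$ depends only on the convention for the $\gamma^\mu$.*

*Case (a).* The words in $G-1$ have length at most $n_d/2$. For $L/2\le L'\le L$, Eq. (B1) therefore gives $\|G^{(L)}-G^{(L')}\oplus1\|=O(\eta_L)$. By Eq. (15), the straight line between these two families consists of invertible matrices when $L$ is large. Thus $\nu_L=\nu_{L'}$, so $\nu_L$ is eventually constant, and Theorem 1 gives the limit.

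*Case (b).* Equation (4) is the truncated trace of a finite sum of closed complete words, so it converges. A complete word $a$ of length at most $n_d$ is Hilbert–Schmidt, because $a^\dagger a$ is closed and complete. Hence $\|[\chi_L,a]\|_2\to0$. The left side of Eq. (9) also tends to zero, since $\mathrm{Tr}\,ab=\mathrm{Tr}\,ba$ whenever both products are trace class [15]. So $\varepsilon_L\to0$, and Eq. (16) gives the claim.

*Case (c).* Divide the sphere into finitely many pieces of small diameter, and insert the corresponding cone projectors at every vertex of a word. Orbitals at the origin give only finite-rank terms. Call a step a jump if its two pieces have disjoint closures.

Suppose a closed term has at most one jump. The remaining steps connect all its vertices, so all its pieces lie near one direction. If the pieces are small enough, some coordinate then has constant sign, which is impossible in a complete word. Every nonzero term thus contains two Hilbert–Schmidt factors, and (b) holds.

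Equation (17) is proved in Appendix D. ∎

Condition (b) involves no geometry. It applies to any $d$ commuting projectors on a separable Hilbert space, since one can choose a joint eigenbasis and assign positions in the appropriate orthants. Under the finite-range hypotheses of Ref. [8], complete words are trace class. Case (b) thus gives an analytic proof of their half-space theorem for unitary operators.

## IV. Applications and optimality

In Secs. IV A–C we take the lattice $\mathbb Z^d$ with a fixed number of orbitals per cell.

### A. Application to long-range hopping

Suppose that $|U_{jk}|\le f(r_j-r_k)$. Then
$$\eta_L^2\le\mathrm{const}\times L^d\sum_{|r|\ge L/n_d}f(r)^2, \tag{18}$$
which tends to zero if $f(r)=o(|r|^{-d})$.

Such a matrix is also spherically local. Between separated cones, $|r_j-r_k|$ is comparable to $|r_j|+|r_k|$. The matrix $(1+|r_j|+|r_k|)^{-d}$ is bounded, by the Schur test with weight $(1+|r|)^{-d/2}$. Hence $\Pi_KU\Pi_{K'}$ is a norm limit of finite matrices.

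Therefore, *decay $o(r^{-d})$ implies that the flow is an integer, given by Eq. (17).* For decay $r^{-\alpha}$ with $\alpha>d$, the truncation error is $O(L^{-2(\alpha-d)})$. For exponential decay it is exponentially small.

This covers every gapped chiral Hamiltonian whose off-diagonal block $D$ decays as $r^{-\alpha}$ with $\alpha>d$, however irregular its hoppings. Matrices with this decay form a Banach algebra that contains the inverse of each member invertible on $\ell^2$ [16]. By holomorphic functional calculus, $U=D(D^\dagger D)^{-1/2}$ has the same decay.

### B. Application to strong disorder

Let $U$ be a random unitary matrix with
$$\mathbb E|U_{jk}|^2\le f(r_j-r_k)^2,\qquad\sum_r|r|^df(r)^2<\infty . \tag{19}$$
For fixed $\delta>0$, there are $O(|r|^d)$ pairs with $r_j-r_k=r\ne0$ and $|\hat r_j-\hat r_k|\ge\delta$. The sum of $|U_{jk}|^2$ over all such pairs thus has finite expectation. Taking $\delta=1,\frac12,\frac13,\dots$ shows that condition (c) holds almost surely.

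Hence *the flow of almost every sample is an integer, given by Eq. (17)*, even if the disorder is not stationary. By Theorem 1, the mean distance of $\mathcal F_d^{(L)}$ from the integers obeys the bound on the right side of Eq. (18).

In a mobility gap, $\mathbb E|U_{jk}|$ decays exponentially [2]. This implies Eq. (19), because $|U_{jk}|\le1$. For covariant ergodic ensembles with this decay, Ref. [2] proves that the index in Eq. (17) almost surely equals the noncommutative odd Chern number. The flow of a single sample therefore reproduces that number, up to the fixed sign.

### C. Failure of quantization at decay $r^{-d}$

**Theorem 3.** *There is a translationally invariant unitary matrix on $\mathbb Z^d$, with $2^m$ orbitals per cell and $|U_{jk}|\le C(1+|r_j-r_k|)^{-d}$, for which every real number is a limit point of $\mathcal F_d^{(L)}$ as $L\to\infty$.*

We use shrinking bubbles, a device familiar from degree theory in critical function spaces [17]. Fix a smooth map $\Phi:\mathbb R^d\to U(2^m)$ that equals 1 outside the unit ball and has winding number one. Choose disjoint balls with centers $q_1,q_2,\dots$ in the Brillouin zone.

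Choose also integers $N_0=0$ and $N_l=N_{l-1}\pm1$, and numbers $t_l$ strictly between $N_{l-1}$ and $N_l$, such that every real number is a limit point of $(t_l)$. A walk that sweeps back and forth with growing amplitude allows this. The Bloch matrix is
$$U_q=1+\sum_{l\ge1}\Big[\Phi\Big(\frac{q-q_l}{\lambda_l}\Big)^{N_l-N_{l-1}}-1\Big], \tag{20}$$
where the $l$th bubble fits in the $l$th ball and $\lambda_l\le\lambda_{l-1}/2$, with $\lambda_0=1$. It is unitary because the bubbles are disjoint. For $r\ne0$, its Fourier coefficients are bounded by a constant times
$$\sum_l\frac{\lambda_l^d}{(1+\lambda_l|r|)^{d+1}}\le\frac1{|r|^d}\sum_l\min\Big\{(\lambda_l|r|)^d,\frac1{\lambda_l|r|}\Big\}\le\frac4{|r|^d}.$$

We choose the sizes $\lambda_l$ inductively, together with increasing integers $L_l$, using two facts. First, the matrix with only $l$ bubbles is smooth, so its flow is $N_l$ by Appendix C. Second, at fixed $L$, $\mathcal F_d^{(L)}$ is continuous under $L^2$ convergence of unitary Bloch matrices, since this implies strong convergence of $U$ and $U^\dagger$.

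At step $l$, take an allowed size $\bar\lambda$ so small that any $l$th bubble of size at most $\bar\lambda$ changes the flows at $L_1,\dots,L_{l-1}$ by less than $2^{-l}$. Then take $L_l$ so large that $t_l$ lies strictly between the value of $\mathcal F_d^{(L_l)}$ without the new bubble and its value with a bubble of size $\bar\lambda$. As the size decreases from $\bar\lambda$ to zero, $\mathcal F_d^{(L_l)}$ passes continuously from the second value to the first. Some $\lambda_l\in(0,\bar\lambda)$ therefore gives exactly $t_l$.

The later bubbles change this value by at most $2^{-l}$ in total. Thus the matrix (20) satisfies $|\mathcal F_d^{(L_l)}-t_l|\le2^{-l}$ for every $l$. ∎

### D. Optimality of the quadratic bound

The power of $\eta_L$ in Eq. (7) cannot be increased. Take one orbital in each region. Put orbitals $1,\dots,d$ close to the origin and orbital 0 far outside the box. Let $U=R_t(1\oplus Z)$, where $Z\in U(d)$ and $R_t$ rotates orbital 0 by an angle $t$ toward a unit vector $v\in\mathbb C^d$. Then $\eta_L^2=2\sin^2t$.

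The untruncated flow of a finite matrix vanishes (Appendix A), so $\mathcal F_d^{(L)}$ is minus the contribution of orbital 0:
$$\mathcal F_d^{(L)}=-m!\,(-2\pi i)^m\,t^2\,v^\dagger Mv+O(t^4),\qquad M=\epsilon^{A_1\cdots A_d}\,\Pi_{A_1}Z\Pi_{A_2}Z^\dagger\cdots Z^\dagger\Pi_{A_d}.$$
Choose $Z=e^{i\delta T}$, where $T$ is the nearest-neighbor hopping matrix of the open chain $1,\dots,d$. Only the increasing order contributes to $M_{1d}$ at leading order, and $M_{1d}=\delta^{d-1}+O(\delta^d)$. For small $\delta\neq0$ there is thus a $v$ with $v^\dagger Mv\ne0$. The distance from the integers is then of exact order $\eta_L^2$ as $t\to0$.

## V. Summary and discussion

Iterated half-space twists turn the flow into the ordinary winding number of a finite matrix, up to an error quadratic in the long hops. This gives a finite-size bound for every unitary matrix, and an index theorem for the flow of long-range and strongly disordered samples. Both the quadratic power and the decay condition $o(r^{-d})$ are optimal.

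We have not optimized $C_d$ or $n_d$. Since $n_3=48$, the bound establishes the convergence of the truncation scheme of Ref. [7], but it does not certify results on the small lattices used there. Even dimensions and nonunitary operators, which Ref. [8] includes at finite range, are not treated here.

## Appendix A: Regions and half spaces

The factor $d!$ between the half-space and region formulas was found in Ref. [7] for $d=3$ and proved in Ref. [8] at finite range. We need it with an error estimate.

For an antisymmetric function $\omega$ of $d+1$ orthant labels, define
$$\langle\omega\rangle=\sum_{s_0,\dots,s_d}\omega(s_0,\dots,s_d)\,\mathrm{Tr}_L\big(P_{s_0}U^\dagger P_{s_1}U\cdots U^\dagger P_{s_d}UP_{s_0}\big).$$
For an antisymmetric function $\beta$ of $d$ labels, let
$$\delta\beta(s_0,\dots,s_d)=\sum_{k=0}^d(-1)^k\beta(s_0,\dots,\widehat{s_k},\dots,s_d),$$
where the hat denotes omission.

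The terms with $k\ge1$ do not contribute to $\langle\delta\beta\rangle$. The sum over $s_k$ produces $U^\dagger U$ or $UU^\dagger$, which forces the two neighboring labels to agree, and then $\beta$ vanishes.

The term $k=0$ vanishes in the same way once the first factor $P_{s_0}U^\dagger P_{s_1}$ is moved to the end. Call a tuple of labels *incomplete* if it is constant in some coordinate. Equation (9) gives
$$\langle\delta\beta\rangle=O(\varepsilon^2)\qquad\text{if }\beta\text{ vanishes on incomplete tuples}. \tag{A1}$$
For a finite matrix without truncation, the move is exact and $\langle\delta\beta\rangle=0$ for every $\beta$.

Put $\sigma(s)=(s^1,\,s^1s^2,\,\dots,\,s^1\cdots s^d)$, and define
$$\omega_\Lambda=\det\big[(1,s_k)\big]_{k=0}^d,\qquad\omega_\Pi=\det\big[(1,\sigma(s_k))\big]_{k=0}^d .$$
Then $\omega_\Pi=\epsilon^{A_0\cdots A_d}$, where $A_k$ is the region containing the orthant $s_k$. Expanding along the column of ones shows that both functions have the form $\delta\beta$, so both are cocycles. It also shows that $\langle\omega_\Lambda\rangle$ is the antisymmetrized trace in Eq. (11). The one in Eq. (4) is $\langle\omega_\Pi\rangle$.

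Both functions vanish on incomplete tuples. For $\omega_\Lambda$, a column is then a multiple of the column of ones. For $\omega_\Pi$, note that $s^\mu=0$ in region $\mu-1$ and $s^\mu=1$ in region $d$.

Let $\Sigma$ be the full simplex on the $2^d$ labels, and let $\Sigma'$ be the subcomplex of incomplete tuples. The two functions are thus relative cocycles of $(\Sigma,\Sigma')$.

Let $p:\Sigma\to[0,1]^d$ be the affine map sending each label to the corresponding corner. Triangulate the cube by the $d!$ simplices
$$(0,\ e_{\pi(1)},\ e_{\pi(1)}+e_{\pi(2)},\ \dots),$$
where $\pi$ runs over permutations. This embeds the cube in $\Sigma$ by a map $\iota$ with $p\iota=\mathrm{id}$. The map $\iota p$ preserves the simplex spanned by the corners of each facet, so it is linearly homotopic to the identity as a map of pairs.

Therefore $(\Sigma,\Sigma')$ is homotopy equivalent to the cube relative to its boundary. Its $d$th cohomology is one dimensional, and a class is determined by its sum over the oriented simplices of the triangulation.

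Every simplex contributes 1 to $\omega_\Lambda$. Only $\pi=\mathrm{id}$ visits all regions, and it contributes 1 to $\omega_\Pi$. Hence
$$\omega_\Lambda-d!\,\omega_\Pi=\delta\beta$$
for some $\beta$ that depends only on $d$ and vanishes on incomplete tuples. Equation (A1) now gives Eq. (12).

## Appendix B: Contribution of the long hops

Write $U=V+E$, where $E$ consists of the long hops. Then $\|E\|_2=\eta_L\le1$ and $\|V\|\le2$.

Consider a path of $n\le n_d$ steps along nonzero elements of $V$ or $V^\dagger$, with one vertex in $B_L$. By induction away from this vertex, the path stays in $B_{2L}$ and each step is shorter than $L/n_d$. If the path also crosses every coordinate plane, it lies in $B_{nL/n_d}$.

Let $a$ be a complete word of length $n\le n_d$, and let $a_V$ result from replacing $U,U^\dagger$ by $V,V^\dagger$. The preceding observation and a telescoping sum give
$$\chi_La_V=a_V\chi_L=\chi_{L'}a_V\chi_{L'}\quad\Big(\frac{nL}{n_d}\le L'\le L\Big),\qquad\|a-a_V\|_2\le2^n\eta_L . \tag{B1}$$
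Thus $\|[\chi_L,a]\|_2=O(\eta_L)$.

Next, expand every factor in Eq. (9) using $U=V+E$. Terms with two or more factors $E$ or $E^\dagger$ have trace norm $O(\eta_L^2)$.

In any other term, the two traces are sums over closed paths with the same weights. They differ only in which vertex is required to lie in $B_L$. Deleting the long hop, if there is one, leaves a path of $V$ steps through all the vertices, and this path crosses every coordinate plane. If any vertex lies in $B_L$, all of them do. The two sums are therefore finite and equal.

The left side of Eq. (9) is thus $O(\eta_L^2)$, which proves Eq. (10).

## Appendix C: Systems with translational invariance

Let the Bloch matrix $U_q=\sum_re^{-iq\cdot r}U_r$ be smooth. Then $\eta_L\to0$, and Sec. III C 2 gives
$$\mathcal F_d=\lim_{L\to\infty}c_d(-2\pi i)^d\,\epsilon^{\mu_1\cdots\mu_d}\,\mathrm{Tr}_L\big(U^\dagger[\Lambda_{\mu_1},U]\cdots U^\dagger[\Lambda_{\mu_d},U]\big).$$
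We evaluate this as in Ref. [7]. Each closed path carries one difference of step functions $\Theta$ for each direction. Sum over the translates of the path, using
$$\sum_{n\in\mathbb Z}[\Theta(n+a)-\Theta(n+b)]=a-b .$$
This replaces each $\Lambda_\mu$ by the position operator $X_\mu$, and the trace by the trace per cell. All sums converge absolutely because $U_r$ decays rapidly.

The Fourier transform of $[X_\mu,U]$ is $i\partial_\mu U_q$, and the trace per cell is $(2\pi)^{-d}\int\mathrm d^dq\,\mathrm{tr}$. Since $(-2\pi i)^d\,i^d\,(2\pi)^{-d}=1$, we obtain $\mathcal F_d=\mathcal W_d(U_q)$.

## Appendix D: The flow as a Fredholm index

Add a decoupled copy of $\mathbb Z^d$, with $2^m$ orbitals per cell, on which $U=1$. This changes neither side of Eq. (17), and every open cone now contains infinitely many orbitals.

We use the following known result, an instance of Paschke duality [4,18]. The spherically local operators form a $C^*$-algebra $\mathfrak D$, which consists of the operators that commute with all continuous functions of $\hat r$ modulo compact operators. The map $[U]\mapsto\mathrm{Ind}(P_DUP_D)$ is an isomorphism $K_1(\mathfrak D)\to\mathbb Z$.

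Let $U$ be a unitary matrix over $\mathfrak D$. In the cone expansion of Sec. III D, every nonzero term of a complete word has finite rank or contains a jump. Complete words are therefore compact, and so is $G-1$.

It follows that $G^{(L)}\oplus1\to G$ in norm, uniformly in $\theta$. Hence $\nu_L$ has a constant value $\nu(U)$ for large $L$. This integer is additive under direct sums and vanishes for $U=1$. It is also locally constant in $U$, since
$$\|G(U)-G(U')\|\le2^d\|U-U'\| .$$
Thus $\nu$ is a homomorphism $K_1(\mathfrak D)\to\mathbb Z$, and $\nu=\kappa_d\,\mathrm{Ind}$ for some integer $\kappa_d$.

Finally, put a fixed smooth Bloch matrix of winding number one on the added lattice, and the identity elsewhere. By Appendix C it has $\nu=1$. Therefore $\kappa_d=\pm1$, and this sign is independent of the original system. Under any of the conditions (a)–(c) we have $\mathcal F_d=\nu(U)$, which proves Eq. (17).
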